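# Atomic representations of higher-rank graphs: the exact list of types, and its undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davidson, Power and Yang showed that every irreducible atomic ∗-representation of a one-vertex 2-graph is modelled on a quotient of $\mathbb Z^2$. Davidson and Yang extended this to one-vertex $k$-graphs. We extend the classification to arbitrary $k$-graphs and determine, in every rank, exactly which quotients of $\mathbb Z^k$ occur for finite graphs. We then show that for $k\ge2$ the occurrence of each possible type, except the finitely correlated one, is undecidable. In particular, simplicity of one-vertex 2-graph C\*-algebras is undecidable.

## 1. Introduction

### Known results

The main theorem of Davidson, Power and Yang [DPY, §5] concerns finite 2-graphs $\mathbb F_\theta^+$ with one vertex. Every connected atomic ∗-representation is the minimal ∗-dilation of a *group construction* on some $\ell^2(\mathbb Z^2/K)$. It is irreducible exactly when its symmetry group is trivial, and in general it is a direct sum or integral of irreducible ones. They also show that $K=\mathbb Z(a,b)$ with $ab>0$ (type 3bi) never gives an irreducible representation. They ask whether every aperiodic $\mathbb F_\theta^+$ has an irreducible representation with $K=\mathbb Z(a,b)$ and $ab<0$ (type 3bii).

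The strongest later results known to me are these.

- Davidson and Yang [DY2, Theorems 5.3, 5.4] proved the same structure theorem for finite one-vertex $k$-graphs.
- Farsi, Gillaspy, Jorgensen, Kang and Packer [FGJKP] studied purely atomic and permutative representations of row-finite $k$-graphs without sources.
- Brothier, Sims and Wijesena [BSW] classified, by finite-dimensional modules, the representations of row-finite locally convex $k$-graphs that are generated by a finite-dimensional coinvariant subspace.
- Davidson and Yang [DY1] characterised the one-vertex 2-graphs in which $K=0$ occurs, by infinitely many finite tests. They asked for a combinatorial criterion on $\theta$ itself.

These results do not say which groups occur in rank $k\ge 3$, which types occur together, or whether the types of a given graph can be computed.

### Definitions

Let $\mathbb N=\{0,1,\dots\}$ and $\mathbf 1=(1,\dots,1)$. A *$k$-graph* [KP] is a countable category $\Lambda$ with a functor $\deg:\Lambda\to\mathbb N^k$ such that each morphism of degree $p+q$ factors uniquely as $\lambda\mu$ with degrees $p,q$. It is *finite* if every $\Lambda^p=\deg^{-1}(p)$ is finite. A *$k$-monoid* is a finite one-vertex $k$-graph with at least one edge of each colour. As input to an algorithm, it is given by its edges and commutation relations.

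A *representation* is a family of partial isometries $T_\lambda$ on a nonzero Hilbert space, with the following properties. The vertex operators are orthogonal projections with sum $1$. We have $T_\lambda T_\mu=T_{\lambda\mu}$ for composable pairs, and $T_\lambda^*T_\lambda=T_{s(\lambda)}$. The projections $Q_\lambda=T_\lambda T_\lambda^*$ satisfy the Toeplitz–Cuntz–Krieger relation
$$Q_\lambda Q_\mu=\sum_\nu Q_\nu, \tag{1}$$
a strong sum over the common extensions $\nu$ of $\lambda,\mu$ of degree $\deg\lambda\vee\deg\mu$.

It is a *∗-representation* if $\sum_{\lambda\in\Lambda^p}Q_\lambda=1$ for all $p$, in which case (1) is automatic. It is *atomic* if there is an orthonormal basis such that each $T_\lambda$ sends each basis vector to $0$ or to a unimodular multiple of a basis vector. It is *connected* if the resulting graph on the basis is connected. Every atomic representation is a direct sum of connected ones.

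A *group construction* on $\mathbb Z^k/K$ is a multiplicative family $S_\lambda$ on $\ell^2(\mathbb Z^k/K)$ with this property: for all $g$ and $p$, exactly one $\lambda\in\Lambda^p$ has $S_\lambda^*\delta_g\neq0$, and for it $S_\lambda^*\delta_g\in\mathbb T\delta_{g-p}$. A ∗-representation is a *minimal ∗-dilation* of $S$ if $S$ is its compression to a coinvariant cyclic subspace.

A *path* of shape $m\in(\mathbb N\cup\{\infty\})^k$ is a family $x=(x_p)$, indexed by $p\in\mathbb N^k$ with $p\le m$, where $x_p\in\Lambda^p$ is an initial segment of $x_q$ whenever $p\le q$. Paths of shape $(\infty,\dots,\infty)$ are *infinite*, and form the set $\Lambda^\infty$. The shift is defined by $x=x_p\,\sigma^px$. Write $x\sim y$ if $\sigma^px=\sigma^qy$ for some $p,q$, and put
$$H_x=\{p-q:\sigma^px=\sigma^qx\}\le\mathbb Z^k .$$

### New results

**Theorem 1 (classification).** *Let $\Lambda$ be any $k$-graph. For each path $x$, subgroup $K\le H_x$ and character $\psi$ of $K$, there is a connected atomic representation $\pi(x,K,\psi)$, and the following hold.*

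*(a) Every connected atomic representation is unitarily equivalent to one of these. Moreover $\pi(x,K,\psi)\cong\pi(x',K',\psi')$ if and only if $x\sim x'$, $K=K'$ and $\psi=\psi'$. It is a ∗-representation if and only if $x$ is infinite.*

*(b) The commutant is $L^\infty(\widehat{H_x/K})$, so $\pi(x,K,\psi)$ is irreducible if and only if $K=H_x$. In general it is the direct integral, with respect to Haar measure, of the $\pi(x,H_x,\chi)$ with $\chi|_K=\psi$.*

*(c) If $\Lambda$ is finite and $x$ is infinite, then $\pi(x,K,\psi)$ is the minimal ∗-dilation of a group construction on $\mathbb Z^k/K$.*

For ∗-representations of $k$-monoids this recovers the theorems of [DPY, DY2], whose symmetry group is $H_x/K$.

Say that $H$ *occurs* in $\Lambda$ if $H=H_x$ for some $x\in\Lambda^\infty$. For finite $\Lambda$, this means that some irreducible atomic ∗-representation is modelled on $\mathbb Z^k/H$. Call the subspace $\mathbb QH$ its *type*, and let $\mathcal V(\Lambda)$ be the set of types that occur.

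A subspace $V\le\mathbb Q^k$ is *admissible* if
$$v\in V,\quad v\ge0,\quad v_i>0\quad\Longrightarrow\quad e_i\in V .$$
A subgroup $H$ is admissible if $\mathbb QH$ is. For example, $\mathbb Z(1,1,-1)$ is admissible and $\mathbb Z(1,1,0)$ is not. In rank 2 the admissible subspaces, with their names in [DPY], are:

| $V$ | $\mathbb Q^2$ | $\mathbb Q\times0$ | $0\times\mathbb Q$ | $0$ | $\mathbb Q(a,-b)$, $a,b>0$ |
|---|---|---|---|---|---|
| name | 1 | 2a | 2b | 3a | 3bii |

**Theorem 2 (the exact list).** *For $H\le\mathbb Z^k$ the following are equivalent: (i) $H$ occurs in some finite $k$-graph; (ii) $H$ occurs in some $k$-monoid; (iii) $H$ is admissible.*

**Theorem 3 (simultaneous occurrence).** *Let $k\ge2$.*

*(a) Every finite family of admissible subspaces that contains $\mathbb Q^k$ and is closed under intersection equals $\mathcal V(\Lambda)$ for some $k$-monoid $\Lambda$.*

*(b) Let $C$ be a finite union of finitely generated cones of nonnegative rational functionals on $\mathbb Q^k$. There is a $k$-monoid with $0\in\mathcal V(\Lambda)$ whose hyperplane types are exactly the $\ker\ell$ with $0\ne\ell\in C$.*

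*(c) There is a single $k$-monoid in which every admissible type occurs.*

*(d) Consider 2-monoids with at least two edges of each colour. The set of names of the irreducible atomic ∗-representations takes exactly nine values: $\{1,\mathrm{3bii}\}$, and $\{1,\mathrm{3a}\}\cup J$ for arbitrary $J\subseteq\{\mathrm{2a},\mathrm{2b},\mathrm{3bii}\}$.*

In particular, the question in [DPY] has a negative answer. A bare counterexample is easy, namely $\theta=\mathrm{id}$. Part (d) says that aperiodicity imposes no constraint at all among 2a, 2b and 3bii.

**Theorem 4 (undecidability).** *Fix $k\ge2$.*

*(a) For each admissible $V\ne\mathbb Q^k$, it is undecidable whether a given $k$-monoid has an irreducible atomic ∗-representation of type $V$. The type $\mathbb Q^k$ always occurs.*

*(b) For each admissible $H$, whether $H$ occurs in a given $k$-monoid is decidable if and only if $\mathbb Z^k/H$ has rank at most $1$.*

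The C\*-algebra of a $k$-monoid is simple exactly when some infinite path has $H_x=0$ [RS]. Taking $V=0$ therefore gives the following.

**Corollary 5.** *For each $k\ge2$, aperiodicity of a $k$-monoid $\Lambda$ and simplicity of $C^*(\Lambda)$ are undecidable. In particular, no criterion of the kind sought in [DY1] can be checked by an algorithm.*

Theorem 1 uses the standard method of inducing from isotropy groups of the path groupoid (compare [KP, S]). The main new content is in Theorems 2–4.

## 2. Symmetry groups

Let $\mathcal G=\{(x,p-q,y):\sigma^px=\sigma^qy\}$. If $\sigma^px=\sigma^qy$ and $\sigma^{p'}y=\sigma^{q'}z$, we can shift both equations until the exponent on $y$ is $q\vee p'$. So $\mathcal G$ is a groupoid under $(x,g,y)(y,h,z)=(x,g+h,z)$. Hence $\sim$ is an equivalence relation, and $H_x$ is a group depending only on the class $[x]$.

An infinite path is the same thing as an infinite composable sequence in the alphabet $\Lambda^{\mathbf 1}$. On such sequences $\sigma^{\mathbf 1}$ is the usual shift.

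**Lemma 2.1.** *Let $\Lambda$ be finite and $x\in\Lambda^\infty$. Then $H_x$ is admissible. It has finite index if and only if the sequence of $x$ is eventually periodic.*

*Proof.* Let $h\in H_x\cap\mathbb N^k$ with $h_i>0$. The set $Y=\{y\in\Lambda^\infty:\sigma^hy=y\}$ is invariant under all shifts and contains a shift of $x$. On $Y$ the map $\sigma^{e_i}$ is bijective, with inverse $\sigma^{h-e_i}$.

Put $D(y)=y_{h+\mathbf 1}$. For $y\in Y$ we have $y_{2h+\mathbf 1}=y_hD(y)$, so $D(y)$ determines $D(\sigma^{e_i}y)$. Thus $\sigma^{e_i}$ induces a surjection of the finite set $D(Y)$ onto itself. This is a permutation, of order $N$ say, so $D(\sigma^{Ne_i}y)=D(y)$ on $Y$. Applying this to every $\sigma^{n\mathbf 1}y$ gives $\sigma^{Ne_i}y=y$. Hence $Ne_i\in H_x$.

Finally, the sequence of $x$ is eventually periodic exactly when $n\mathbf 1\in H_x$ for some $n\ge1$. By admissibility, this means that $H_x$ has finite index. ∎

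In particular, $\mathbb Q^k\in\mathcal V(\Lambda)$ for every $k$-monoid.

Write $h=h^+-h^-$ for the positive and negative parts, and put $X_h=\{x\in\Lambda^\infty:\sigma^{h^+}x=\sigma^{h^-}x\}$.

**Lemma 2.2.** *For finite $\Lambda$, the set $X_h$ is defined by forbidding a computable finite set $F_h$ of words over $\Lambda^{\mathbf 1}$. Moreover, $h\in H_x$ if and only if words of $F_h$ appear only finitely often in $x$.*

*Proof.* Membership in $X_h$ means that $(\sigma^{n\mathbf 1+h^+}x)_{\mathbf 1}=(\sigma^{n\mathbf 1+h^-}x)_{\mathbf 1}$ for all $n$. The $n$th condition depends only on the $\|h\|_\infty+1$ letters starting at position $n$. Also, $h\in H_x$ if and only if $\sigma^{n\mathbf 1}x\in X_h$ for large $n$. ∎

**Lemma 2.3.** *An admissible subspace $V$ of codimension $d\ge1$ is the kernel of a $d\times k$ matrix $W$ of rank $d$ with entries in $\mathbb N$.*

*Proof.* Consider the nonzero images of the $e_i$ in $\mathbb Q^k/V$. By admissibility, no nontrivial nonnegative combination of them vanishes. By Gordan's theorem of the alternative, some functional is strictly positive on all of them. Such functionals form an open set, which therefore contains a rational basis of the dual space. Clear denominators and use this basis as the rows of $W$. ∎

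## 3. Proof of Theorem 1

**Fibres.** Let $T$ be atomic. For a path $y$, let $E_y$ be the space of vectors fixed by $Q_\lambda$ for every initial segment $\lambda$ of $y$ and killed by all other $Q_\lambda$.

The $Q_\lambda$ are diagonal. For a basis vector $\xi$, the set $\{\lambda:Q_\lambda\xi=\xi\}$ is nonempty and closed under initial segments. By (1), any two of its members have a common extension in the set, and it has at most one member of each degree. So it is the set of initial segments of a path. Hence the Hilbert space is $\bigoplus_yE_y$, and each $E_y$ is spanned by basis vectors.

Let $\xi\in E_y$ be a basis vector, with $\lambda y$ defined. Every initial segment $\mu$ of $\lambda y$ satisfies $Q_\mu T_\lambda\xi=T_\lambda\xi$. Conversely, if this equation holds, (1) gives an extension $\lambda\alpha$ of $\mu$ with $Q_{\lambda\alpha}T_\lambda\xi=T_\lambda\xi$. Then $Q_\alpha\xi=\xi$, so $\mu$ is an initial segment of $\lambda y$. Thus $T_\lambda E_y\subseteq E_{\lambda y}$. Equality holds because $E_{\lambda y}\subseteq\operatorname{ran}T_\lambda$ and $y\mapsto\lambda y$ is injective.

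When $\sigma^py=\sigma^qz$, define the unitary
$$U(y,p-q,z)=T_{y_p}T_{z_q}^*:E_z\to E_y .$$
Replacing $(p,q)$ by $(p+n,q+n)$ inserts a projection $Q_\alpha$ that is the identity on $E_{\sigma^qz}$. So $U$ is well defined. Composing as in Section 2 shows that it is multiplicative on $\mathcal G$. It sends basis lines to basis lines, and $T_\lambda|_{E_y}=U(\lambda y,\deg\lambda,y)$.

**Induction.** Suppose $T$ is connected. Then the nonzero fibres are indexed by one class $[x]$. Let $\rho(h)=U(x,h,x)$, a unitary representation of $H_x$ on $E_x$. Another base point gives a unitarily equivalent $\rho$.

For $y\in[x]$ choose $a(y)$ with $(y,a(y),x)\in\mathcal G$ and $a(x)=0$. Identify $\delta_y\otimes\eta$ with $U(y,a(y),x)\eta$. Then $T$ acts on $\ell^2([x])\otimes E_x$ by
$$T_\lambda(\delta_y\otimes\eta)=\delta_{\lambda y}\otimes\rho\big(\deg\lambda+a(y)-a(\lambda y)\big)\eta, \tag{2}$$
with value $0$ if $\lambda y$ is undefined.

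Conversely, for any path $x$ and any unitary representation $\rho$ of $H_x$, formula (2) defines a representation. Multiplicativity follows by telescoping. The operator $Q_\lambda$ projects onto the fibres of paths beginning with $\lambda$, which gives (1). It also shows that $T$ is a ∗-representation exactly when $x$ is infinite.

An operator intertwining two such families and their adjoints preserves fibres and intertwines the operators $U$. So it is zero if the classes differ. If they agree, the intertwiners are exactly the operators $1\otimes R$, where $R$ intertwines the two representations of $H_x$.

**Parts (a) and (b).** A walk between two basis lines of $E_x$ is implemented by some $\rho(h)$. So $H_x$ permutes these lines transitively. Since $H_x$ is abelian, they have a common stabiliser $K$, which acts by a character $\psi$.

Extend $\psi$ to a character $\varphi$ of $H_x$, and fix a basis vector $\xi\in E_x$. The vectors $\overline{\varphi(h)}\rho(h)\xi$ depend only on $h+K$ and form an orthonormal basis of $E_x$. Hence
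$$\rho\cong\varphi\otimes(\text{regular representation of }H_x/K). \tag{3}$$

Define $\pi(x,K,\psi)$ by (2) and (3). It is atomic and connected in the basis $\delta_y\otimes\delta_{h+K}$. The pair $(K,\psi)$ is recovered from the unitary equivalence class of $\rho$, because $K$ is the set of $h$ for which $\rho(h)$ is scalar. This proves (a).

The Fourier transform turns (3) into multiplication by $\varphi(h)\chi(h)$ on $L^2(\widehat{H_x/K})$. Its commutant is $L^\infty(\widehat{H_x/K})$. Substituting into (2) gives the direct integral in (b).

**Part (c).** Each $U(y,h,y)$ is conjugate to $\rho(h)$ by a unitary preserving basis lines. So, for a basis vector $\eta\in E_y$,
$$\mathbb C\,T_{y_p}^*\eta=\mathbb C\,T_{y_q}^*\eta\iff\sigma^py=\sigma^qy\ \text{ and }\ p-q\in K. \tag{4}$$

Let $B$ be a finite generating set of $K$. By Lemma 2.2, $X=\bigcap_{h\in B}X_h$ is defined by forbidden words of some length $n$. After shifting $x$, we may assume that $x\in X$ and that its first $n$ letters recur at some position $N\ge1$. Put $\mu=x_{N\mathbf 1}$. Then $y^{(j)}=\mu^jx$ lies in $X$ for all $j$.

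For $g\in\mathbb Z^k$, choose $j$ with $p=jN\mathbf 1-g\ge0$, and put
$$L_g=\mathbb C\,T^*_{y^{(j)}_p}T_\mu^j\xi .$$
This basis line does not depend on $j$. For each $q$, exactly one $\lambda\in\Lambda^q$ has $T_\lambda^*L_g\neq0$, and then $T_\lambda^*L_g=L_{g-q}$.

Since $y^{(j)}\in X$, (4) gives $L_{g+h}=L_g$ for $h\in B$, and hence for $h\in K$. Conversely, (4) shows that $L_g=L_{g'}$ implies $g-g'\in K$. So the lines $L_g$ span a coinvariant copy of $\ell^2(\mathbb Z^k/K)$, on which the compression is a group construction. This subspace is cyclic, since every basis line has the form $\mathbb C\,T_\lambda T_{x_q}^*\xi=T_\lambda L_{-q}$. ∎

## 4. Proofs of Theorems 2 and 3

### A product construction

Let $\Lambda$ be a $k$-monoid, $\Gamma$ a $d$-monoid, and $w:\Lambda\to\mathbb N^d$ a homomorphism. Then
$$\Lambda\times_w\Gamma=\{(\lambda,\gamma):\deg\gamma=w(\lambda)\},\qquad\deg(\lambda,\gamma)=\deg\lambda,$$
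is a $k$-monoid, because a factorisation of $\lambda$ determines one of $\gamma$.

If $\sigma^px=\sigma^qx$, put $w_x(p-q)=w(x_p)-w(x_q)$. This is unchanged when the same vector is added to $p$ and $q$, so it defines a function on $H_x$.

**Lemma 4.1.** *The infinite paths of $\Lambda\times_w\Gamma$ are the pairs $(x,y)$, where $x\in\Lambda^\infty$ and $y$ is a path in $\Gamma$ of shape $\sup_pw(x_p)$. Moreover,*
$$H_{(x,y)}=\{h\in H_x:w_x(h)\in H_y\}.$$

*Proof.* The description of paths is immediate, and $\sigma^p(x,y)=(\sigma^px,\sigma^{w(x_p)}y)$. This gives the inclusion $\subseteq$.

Conversely, suppose $\sigma^px=\sigma^qx$ and $\sigma^ay=\sigma^by$, with $a-b=w_x(p-q)$. Increase $p$ and $q$ by the same vector until $w(x_p)\ge a$. Shifting the second equation by $w(x_p)-a$ gives $\sigma^{w(x_p)}y=\sigma^{w(x_q)}y$. ∎

We use two special cases.

- Let $W$ be a $d\times k$ matrix over $\mathbb N$ with no zero row. The pullback $W^*\Gamma=\mathbb N^k\times_W\Gamma$ of [KP] has symmetry groups $W^{-1}(H_y)$, for $y\in\Gamma^\infty$.
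- For two $k$-monoids, $\Lambda\otimes\Gamma:=\Lambda\times_{\deg}\Gamma$ has symmetry groups $H_x\cap H_y$.

Consequently
$$\mathcal V(W^*\Gamma)=\{W^{-1}V:V\in\mathcal V(\Gamma)\},\qquad\mathcal V(\Lambda\otimes\Gamma)=\{V\cap V':V\in\mathcal V(\Lambda),\ V'\in\mathcal V(\Gamma)\}. \tag{5}$$

We also use the product of odometers (see [LY]). Take distinct primes $n_1,\dots,n_d$, write $n^p=\prod n_i^{p_i}$, and let
$$O_d=\{(p,a)\in\mathbb N^d\times\mathbb N:a<n^p\},\qquad(p,a)(q,b)=(p+q,\ an^q+b).$$

**Lemma 4.2.** $\mathcal V(O_d)=\{0,\mathbb Q^d\}$.

*Proof.* An infinite path $x$, with $x_p=(p,a_p)$, is a base $n^{\mathbf 1}$ expansion of $t(x)=\lim a_p/n^p\in[0,1]$. We have $t(\sigma^px)=n^pt(x)-a_p$. So $H_x\ne0$ forces $t(x)$ to be rational. If $t(x)$ is rational, the expansion is eventually periodic, and $H_x$ has finite index by Lemma 2.1. ∎

### Proof of Theorem 2

(ii)⇒(i) is trivial, and (i)⇒(iii) is Lemma 2.1.

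Let $H$ be admissible, and let $d$ be the rank of $\mathbb Z^k/H$. Let $L$ be the preimage in $\mathbb Z^k$ of a free complement to the torsion subgroup of $\mathbb Z^k/H$. Then $A=\mathbb Z^k/L$ is finite and $L\cap\mathbb QH=H$.

If $d\ge1$, choose $W$ for $\mathbb QH$ by Lemma 2.3, and let $\ell$ be the sum of its rows. If $d=0$, let $\ell(p)=p_1$. Define the $k$-monoid
$$\Delta=\{(p,u):p\in\mathbb N^k,\ u\in A^{\ell(p)}\},\qquad(p,u)(q,v)=\big(p+q,\ u\,(v+p)\big),$$
where $v+p$ adds the class of $p$ to each letter of $v$.

The infinite paths of $\Delta$ are the sequences $z\in A^{\mathbb N}$, with $(\sigma^pz)_n=z_{n+\ell(p)}-p$. Therefore
$$H_z\supseteq L\cap\ker\ell\ \text{ for all }z,\qquad H_z=L\ \text{ for constant }z. \tag{6}$$

If $d=0$, then $H=L$ occurs in $\Delta$. If $d\ge1$, let $\Gamma$ be any $d$-monoid with $0\in\mathcal V(\Gamma)$, such as $O_d$. Then $H=L\cap\ker W$ occurs in $\Delta\otimes W^*\Gamma$. ∎

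### Proof of Theorem 3

(a) For each proper subspace $V$ in the family, choose $W$ by Lemma 2.3. Then $\mathcal V(W^*O_d)=\{V,\mathbb Q^k\}$. Take the $\otimes$-product of these monoids and apply (5). The empty product is $\mathbb N^k$.

(b) First let $C$ be one cone, generated by nonzero functionals $\ell_1,\dots,\ell_r$ with coefficients in $\mathbb N$. Let $F$ be the free monoid on $\{0,1\}$, and let $B=\ell_1^*F\otimes\dots\otimes\ell_r^*F$. An element of $B$ of degree $p$ consists of $r$ binary words, of lengths $\ell_j(p)$. Let $w$ count the total number of 1's, and consider $B\times_wF$.

An infinite path $x$ of $B$ is a tuple of binary sequences $z_1,\dots,z_r$. The space $\mathbb QH_x$ is the intersection of the $\ker\ell_j$ over those $j$ for which $z_j$ is not eventually periodic.

If there is such a $j$, then $\mathbb QH_{(x,y)}\subseteq\ker\ell_j$. So if this type is a hyperplane, it equals $\ker\ell_j$.

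Otherwise $H_x$ has finite index, and $w_x=\sum\tau_j\ell_j$ on $H_x$, where $\tau_j$ is the density of 1's in $z_j$. Every $(\tau_j)\in(\mathbb Q\cap[0,1])^r$ arises. If $w_x=0$, the type is $\mathbb Q^k$. If $w_x\ne0$, then $y$ is an arbitrary infinite binary sequence. By Lemma 4.1, the type is $\mathbb Q^k$ when $y$ is eventually periodic, and is $\ker\sum\tau_j\ell_j$ when it is not. So the hyperplane types are exactly the required ones.

By (5), and since $\mathbb Q^k$ always occurs, the hyperplane types of a $\otimes$-product are those of its factors taken together. This handles finite unions. One more factor $O_k$ supplies the type $0$ and adds no hyperplane.

(c) Apply (b) to the cone of all nonnegative functionals, and take the $k$-th $\otimes$-power. By Lemma 2.3 and (5), every admissible type occurs.

(d) We use the following result of Davidson and Yang [DY1, Theorems 3.1 and 3.4].

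> **(DY)** A 2-monoid with $m\ge2$ blue and $n\ge2$ red edges has no infinite path with $H_x=0$ if and only if $\sigma^{(a,0)}=\sigma^{(0,b)}$ on all infinite paths for some $a,b\ge1$. In that case $m^a=n^b$.

Type 1 always occurs. If 3a does not occur, (DY) leaves only 1 and 3bii. The latter occurs, because some sequence is not eventually periodic. The flip $e_if_j=f_ie_j$ is an example.

The other eight patterns come from (a), applied to $\{0,\mathbb Q^2\}$ together with any subset of $\{\mathbb Q(1,0),\mathbb Q(0,1),\mathbb Q(1,-1)\}$. The factor for the type $0$ can be taken to be $O_2$, which provides at least two edges of each colour. ∎

## 5. Two reductions

Any bijective rule $e_af_b=f_{b'}e_{a'}$ defines a 2-monoid. Picture this relation as a unit square with bottom $a$, right side $b$, left side $b'$ and top $a'$. The infinite paths are then the tilings of the first quadrant by these squares.

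### 5.1 Type 3a

Kari and Ollinger [KO] proved that it is undecidable whether a given reversible cellular automaton $G:A^{\mathbb Z}\to A^{\mathbb Z}$ has finite order. We may assume $|A|\ge2$.

**Proposition 5.1.** *From $G$ one can compute a 2-monoid $\Theta_G$ with the following properties. If $G$ has infinite order, then $0\in\mathcal V(\Theta_G)$. If $G$ has finite order, there is $a\ge1$ with $(a,-a)\in H_y$ for all infinite paths $y$.*

*Proof.* For an alphabet $B$, a permutation $\alpha$ of $B^2$ and $\epsilon\in\{0,1\}$, let $\alpha_\epsilon$ act on $B^{\mathbb Z}$ by applying $\alpha$ at every pair of sites $(2j+\epsilon,2j+\epsilon+1)$.

We first recall a known block decomposition of $G\times G^{-1}$ (see [K, AN]). Compute a common radius $r\ge1$ for $G$ and $G^{-1}$. On $A^{\mathbb Z}\times A^{\mathbb Z}$, let $S_i$ exchange the two tracks at site $i$, and let $S$ exchange them everywhere. The maps
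$$J_i=(G^{-1}\times\mathrm{id})\,S_i\,(G\times\mathrm{id})$$
are commuting involutions, and $J_i$ reads and changes only the sites in $[i-2r,i+2r]$. Also, $S\prod_iJ_i=G\times G^{-1}$.

Group the sites into blocks $[4rj,4r(j+1))$, giving the alphabet $B=(A\times A)^{4r}$. The product of the $J_i$ with $4rj+2r\le i<4rj+6r$ acts on blocks $j$ and $j+1$ by a permutation $\alpha$ of $B^2$ that does not depend on $j$. Let $\beta$ be $\alpha$ followed by the exchange of tracks in both blocks. Then $G\times G^{-1}=\beta_1\alpha_0$.

We next replace the two permutations by one. Let $C=B\times B$. Define a permutation $\gamma$ of $C^2$ as follows: apply $\alpha$ to the first components and $\beta$ to the second components, then exchange first and second components. Then
$$\Phi:=\gamma_1\gamma_0=(\beta_1\alpha_0)\times(\alpha_1\beta_0).$$
The map $\alpha_1\beta_0$ is conjugate by the shift to $\alpha_0\beta_1$, and hence is conjugate to $\beta_1\alpha_0$. So $\Phi$ has finite order exactly when $G$ does.

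Define $\Theta_G$ by $e_cf_{c'}=f_ue_{u'}$, where $(u,u')=\gamma(c,c')$. Consider the staircase through the points $(n,n)$ and $(n+1,n)$, for $n\in\mathbb Z$. By unique factorisation, each labelling of it by an element of $C^{\mathbb Z}$ extends to exactly one tiling of the plane. In particular, every infinite path extends to a tiling of the plane.

Applying $\gamma_0$ moves each corner $(n+1,n)$ of the staircase to $(n,n+1)$. Applying $\gamma_1$ then moves each corner $(n,n)$ to $(n-1,n+1)$. So $\Phi$ gives the labels on the staircase translated by $(-1,1)$.

Thus $\Phi^a=\mathrm{id}$ if and only if every tiling of the plane has period $(-a,a)$. This holds if and only if $\sigma^{(a,0)}=\sigma^{(0,a)}$ on all infinite paths. Now apply (DY) with $m=n=|C|$. ∎

### 5.2 Type 2a

A *reversible Turing machine* has a finite state set $Q$, a finite alphabet $\Sigma$ containing a blank, a direction in $\{+1,0,-1\}$ for each state, and an injective partial map $\delta:Q\times\Sigma\to Q\times\Sigma$. A step applies $\delta$ to the state and the scanned symbol, then moves the head in the direction of the new state. There is a halting state $h$, at which $\delta$ is undefined.

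Such machines effectively simulate arbitrary Turing machines [B, MSG]. So it is undecidable whether a machine $M$, started from a given finite configuration, reaches $h$.

**Proposition 5.2.** *From $M$ and its starting configuration one can compute a 2-monoid $\Xi_M$ such that $\mathbb Q\times0\in\mathcal V(\Xi_M)$ if and only if $M$ reaches $h$.*

The tilings will have two layers. The first runs $M$. The second carries bits, arranged so that a horizontally periodic pattern can appear only in a row where $M$ starts, and disappear only after $M$ has halted. The first layer uses partitioned cellular automata [MH] and the device of reversing a blocked machine, as in [KO].

*Proof.*

**Step 1: painting.** Add wall symbols $\vdash$ and $\dashv$, and a copy $a^\dagger$ of each $a\in\Sigma$. Then add a *painted* copy $b'$ of every symbol $b$ introduced so far, including those of $\Sigma$. Add a left-moving state $\mathsf L$, a right-moving state $\mathsf R$, and the instructions
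$$(h,a)\mapsto(\mathsf L,a^\dagger),\qquad(\mathsf L,a)\mapsto(\mathsf L,a),\qquad(\mathsf L,\vdash)\mapsto(\mathsf R,\vdash'),$$
$$(\mathsf R,b)\mapsto(\mathsf R,b'),\qquad(\mathsf R,\dashv)\mapsto(\mathsf L,\dashv'),\qquad(\mathsf L,b')\mapsto(\mathsf L,b'),$$
for $a\in\Sigma$ and $b\in\Sigma\cup\Sigma^\dagger$. The extended $\delta$ is still injective. After halting between two walls, the head goes to the left wall, paints everything up to and including the right wall, and walks back.

For each state $q$, add a state $\bar q$ of the opposite direction. Extend $\delta$ to a permutation $\hat\delta$ as follows:

- $\hat\delta(q,a)=(\bar q,a)$ if $\delta(q,a)$ is undefined;
- $\hat\delta(\bar q,a)=(\bar p,b)$ if $\delta(p,b)=(q,a)$;
- $\hat\delta(\bar q,a)=(q,a)$ if $(q,a)$ is not in the range of $\delta$.

The barred states run $\delta$ backwards. The machine reverses time whenever it cannot continue.

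A *zone* is a tape segment consisting of $\vdash$, one or more blanks, the starting configuration with its head, one or more blanks, and $\dashv$.

Under $\hat\delta$ the head never leaves its zone. Indeed, going forwards, every instruction at a wall sends the head back inside. Going backwards from the start, only original instructions are undone, since the new ones output only $\mathsf L$ and $\mathsf R$; and no original instruction involves a wall. This gives two facts.

- **(N)** If $M$ never reaches $h$, no cell of a zone is ever painted.
- **(Y)** If $M$ reaches $h$, then for every large $N$ there is a zone of length $N$ that is entirely painted at $N$ consecutive times.

For (Y), choose a zone in which the computation fits. Once the right wall has been painted, the tape is unchanged during the next $N-1$ steps, in which the head walks to the left wall and turns.

**Step 2: the first layer.** List the cells of the shortest zone as $c_1,\dots,c_n$, and give $c_i$ the *mark* $i$. In a general zone, use $c_2$ for all the left padding blanks and $c_{n-1}$ for all the right ones. The *allowed* pairs of marks are $(i,i+1)$ modulo $n$, together with $(2,2)$ and $(n-1,n-1)$.

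Let $\mathcal C=\mathcal C_+\times\mathcal C_0\times\mathcal C_-$. A component in $\mathcal C_\pm$ is either empty or a state of direction $\pm1$. A component in $\mathcal C_0$ consists of a mark, a tape symbol, and possibly a state of direction $0$.

Let $\kappa$ be the permutation of $\mathcal C$ that applies $\hat\delta$ to cells containing exactly one state, keeps their marks, and fixes all other cells. Define a reversible cellular automaton by
$$(Gc)(s)=\big(\kappa(c(s))_+,\ \kappa(c(s+1))_0,\ \kappa(c(s+2))_-\big).$$
On a concatenation of zones, each iteration of $G$ performs one step of $\hat\delta$ in every zone and shifts everything one cell to the left.

Take blue letters $\mathcal C$, red letters $\mathcal C_0\times\mathcal C_-\times\mathcal C_-$, and the relations
$$e_c\,f_{(a_1,v_1,v_2)}=f_{(a,v,v_1)}\,e_{(u,a_1,v_2)},\qquad\text{where }\kappa(c)=(u,a,v).$$
This rule is bijective. In a row of squares, the bottom word $c$ determines all the vertical labels, and the top word is $Gc$.

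Call a square *initial* if its bottom is some $c_i$ and $a_1$ has a mark $j$ with $(i,j)$ allowed. Call it *painted* if its bottom carries a painted symbol. No square is both. Call a row initial, or painted, if all its squares are.

The bottom of a periodic initial row is either a concatenation of zones, or a constant blank word with no head. A word of the second kind is fixed by $G$.

**Step 3: the second layer.** To obtain $\Xi_M$, attach a bit in $\mathbb F_2$ to every letter. In a square with bottom bit $i$ and right bit $j$, define the left bit $j'$ and the top bit $i'$ by
$$(j',i')=\begin{cases}(i+j,\ j)&\text{if the square is initial},\\(i,\ i+j)&\text{if the square is painted},\\(i,\ j)&\text{otherwise.}\end{cases}$$
Each of these maps is a linear bijection, so $\Xi_M$ is a 2-monoid.

Consider one row of a tiling of the cylinder $(\mathbb Z/N)\times\mathbb N$, with its first layer given.

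- **(F)** If the row is not initial, any bottom bits extend uniquely to bits on the whole row. Indeed, $j'=i$ at every non-initial square, and the other bits are computed by moving left from such a square.
- **(B)** If the row is not painted, the top bits determine all its bits. Indeed, $j=i'$ at a non-painted square, and the other bits are computed by moving right and inverting the rule.

**Step 4: suppose $M$ never reaches $h$.** Let $(N,0)\in H_x$ with $N\ge1$. After a shift, $x$ is a tiling of the cylinder of circumference $N$. Since $G$ permutes the finite set $\mathcal C^{\mathbb Z/N}$, the rows of the first layer repeat periodically. By (N), they cannot include both an initial row and a painted row.

Let $r_t$ be the horizontal word at height $t$, including its bits. These words lie in a finite set.

If no row is initial, (F) shows that $r_{t+1}$ is a function of $r_t$. So $(r_t)$ is eventually periodic.

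If no row is painted, (B) shows that $r_t=f(r_{t+1})$ for a fixed function $f$. Every $r_t$ then lies in the eventual image of $f$, on which $f$ is a permutation. So $(r_t)$ is periodic.

In either case the vertical labels are determined as well, and are eventually periodic in $t$. Hence $H_x$ has rank 2. So $\mathbb Q\times0\notin\mathcal V(\Xi_M)$.

**Step 5: suppose $M$ reaches $h$.** Take $N$ a large power of $2$, and start the first layer on the cylinder with the zone from (Y). This layer has some vertical period $P$. Row $0$ is initial, and some rows $t_1,\dots,t_1+N-1$ are painted. Let $t_0$ be the last initial row before $t_1$.

Put zero bits on the bottom of row $t_0$ and everywhere below it. Put the bit $1$ on all vertical and top edges of row $t_0$. This obeys the rule for initial squares. Use (F) to continue through row $t_1+N-1$.

A painted row acts on the horizontal bits by $1+Z$, where $Z$ is the cyclic shift of $\mathbb F_2^N$. Since $N$ is a power of $2$,
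$$(1+Z)^N=1+Z^N=0 .$$
So the bits at height $t_1+N$ vanish, and we continue with zeros. This gives a nonzero bit pattern of finite height.

Replace $P$ by a multiple exceeding $t_1+N$. Choose $\varepsilon\in\{0,1\}^{\mathbb N}$ that is not eventually periodic. In the strip between heights $jP$ and $(j+1)P$, use our pattern if $\varepsilon_j=1$ and the zero pattern otherwise.

The resulting path $x$ has $(N,0)\in H_x$. If $H_x$ had rank 2, it would contain $(0,lP)$ for some $l\ge1$, and $\varepsilon$ would be eventually periodic. Hence $\mathbb QH_x=\mathbb Q\times0$. ∎

## 6. Proof of Theorem 4

All the constructions in Section 4 are effective. If $W$ is surjective over $\mathbb Q$, the map $V'\mapsto W^{-1}V'$ in (5) is injective.

**Part (a).** The type $\mathbb Q^k$ occurs by Lemma 2.1. Let $V$ be admissible of codimension $d\ge1$.

If $d=1$, write $V=\ker\ell$ by Lemma 2.3. Choose a coordinate functional $\ell'$ not proportional to $\ell$, and let $W$ have rows $\ell',\ell$. Then $W^{-1}(\mathbb Q\times0)=V$. By Proposition 5.2, $V\in\mathcal V(W^*\Xi_M)$ if and only if $M$ reaches $h$.

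If $d\ge2$, choose $W$ by Lemma 2.3. Let $\Gamma_G=\Theta_G\times F^{d-2}$ be the Cartesian product, where $F$ is the free monoid on two letters. This is a $d$-monoid whose symmetry groups are the products of those of its factors. By Proposition 5.1, $V\in\mathcal V(W^*\Gamma_G)$ if and only if $G$ has infinite order.

In both cases the condition is undecidable.

**Part (b), undecidability.** Let $\mathbb Z^k/H$ have rank $d\ge2$. Take $L$, $W$, $\ell$ and $\Delta$ from the proof of Theorem 2, and let $\Lambda=\Delta\otimes W^*\Gamma_G$. If $G$ has infinite order, that proof shows that $H$ occurs in $\Lambda$.

If $G$ has finite order, every symmetry group of $\Gamma_G$ contains a fixed vector $u=(a,-a,0,\dots,0)\ne0$. Since $\ell$ is the sum of the rows of $W$, it vanishes on $W^{-1}(\mathbb Zu)$. By (6), every group occurring in $\Lambda$ contains $L\cap W^{-1}(\mathbb Zu)$. This has rank $k-d+1>\operatorname{rank}H$, so $H$ does not occur.

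**Part (b), decidability.** Let $d\le1$. Choose a basis $B$ of $H$, and a finite set $R$ of representatives for the nonzero cosets of $H$ in $\mathbb QH\cap\mathbb Z^k$. By Lemmas 2.1 and 2.2, $H$ occurs if and only if some sequence over $\Lambda^{\mathbf 1}$ has these three properties:

1. it avoids $F_g$ for every $g\in B$;
2. it contains words of $F_g$ infinitely often, for every $g\in R$;
3. if $d=1$, it is not eventually periodic.

Choose $n$ exceeding the lengths of all these words. Form the finite directed graph whose vertices are the words of length $n$ satisfying property 1, with an edge for each overlap of length $n-1$. Sequences with property 1 are exactly the infinite walks in this graph.

Every infinite walk eventually stays in one strongly connected component. So the required sequence exists exactly when some component meets the following conditions:

- it contains a cycle;
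- for each $g\in R$, it has a vertex containing a word of $F_g$;
- if $d=1$, it is not a single cycle.

These conditions can be checked in finite time. ∎

**Remark.** Theorem 4 shows that the occurrence of 2a, of 2b, of 3a, and of 3bii in any prescribed direction is undecidable. I do not know whether the occurrence of 3bii in *some* direction is decidable.
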